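\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Intro}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Par}[1]{\smallskip\noindent\textbf{#1}.}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rel}[1]{\langle #1\rangle}
\newcommand{\LimAvg}{\textsc{LimAvg}}
\newcommand{\Sump}{\textsc{Sum}^{+}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\EXPSPACE}{\textsc{ExpSpace}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Nested Weighted Automata of Arbitrary Depth and Their Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
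Nested weighted automata (NWA) specify long-run averages of quantities such as response times. Their theory has been confined to one level of slave automata, and Chatterjee, Henzinger and Otop asked for a logic with the power of bidirectional NWA. We introduce a logic that extends monadic second-order logic with counting, products and minimization, nested to any depth. First, we show that its basic fragment defines exactly the bidirectional NWA with non-negative weights. Second, we show that for every specification of the whole logic the least long-run average is attained, is rational or infinite, and is computable. This covers polynomial and exponential penalties, and slave automata that call each other, even recursively. For NWA of any fixed depth, emptiness is \PSPACE-complete. Adding maximization or subtraction to the logic makes the exact optimum uncomputable.
\end{abstract}

\section{Introduction}

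We study nested weighted automata whose slave automata may call further slave automata, together with a logic that describes them. Our main result is that the least long-run average of any specification in this logic can be computed exactly. We first recall the models, then explain what one level of nesting leaves out, and then list the results.

\Intro{Weighted automata.}
A limit-average automaton assigns to an infinite word the long-run average of the weights along a best run~\cite{CDH}. Its finite values are bounded by its weights. Hence it cannot measure an unbounded quantity such as the average time from a request to its grant.

\Intro{Nested weighted automata.}
NWA~\cite{CHO15} remove this limitation. A master automaton starts slave automata, each slave sums weights over a finite part of the word, and the master averages the results. In bidirectional NWA~\cite{CHO17} a slave may walk forward or backward. For non-negative weights, emptiness is shown in~\cite{CHO17} to be in \EXPSPACE, provided that each position is visited by finitely many slaves (\emph{finite width}).

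\Intro{Logic and deeper nesting.}
Finite automata are useful for specification largely because they capture a logic in which definitions can be composed freely. No such logic was known for NWA, and finding one is posed as a problem in~\cite{CHO17}. Composition is also an obstacle in its own right. A slave adds up constants, so one measured quantity cannot be used in the definition of another. Once this is allowed, values grow polynomially or exponentially, and it is not clear that anything remains decidable.

\Intro{Natural properties.}
Two kinds of properties call for such composition (see Section~\ref{s:examples}).
\begin{enumerate}
\item \emph{Penalties for long delays.} The average response time does not distinguish steady service from fast service with rare long delays. The average of its square, or of its exponential, does.
\item \emph{Aggregated costs.} The cost of a transaction may be the sum of the costs of its instructions, each of which is itself a distance or a minimum of distances.
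\end{enumerate}

\Intro{Our contributions.}
We define a logic of long-run averages whose terms are built from monadic second-order (MSO) formulas by counting, products and minimization.
\begin{enumerate}
\item The basic fragment has exactly the power of bidirectional $(\LimAvg;\Sump)$-automata (Theorem~\ref{t:buchi}). This answers the question of~\cite{CHO17} for these automata.
\item For every specification of the full logic, the optimum is attained, is rational or infinite, and is computable (Theorem~\ref{t:main}). No condition on width is needed.
\item For NWA of any fixed depth, emptiness is \PSPACE-complete (Theorem~\ref{t:complexity}).
\item The second result fails if maximization or subtraction is added (Theorem~\ref{t:undec}).
\end{enumerate}
The second and third results come from one theorem on the long-run number of paths in an arbitrary $\N$-weighted automaton (Theorem~\ref{t:core}).

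\Intro{Related works.}
NWA of bounded width are treated in~\cite{CHO16}, and a tool for NWA is presented in~\cite{QuAK}. These works, like~\cite{CHO15,CHO17}, have one level of slaves. Weighted logics go back to~\cite{DG}. Logics for sums, minima and polynomial counting on finite words appear in~\cite{KR,CDL}, and nested automata on finite words in~\cite{BGMZ}. The logic of~\cite{DM} describes averages for automata without nesting. Temporal logics with accumulated or averaged values are undecidable in general~\cite{BCHK,BMM}.

We take two ideas from~\cite{CHO15,CHO17}: slaves in the same state may make the same choices, and a \emph{barrier} inserted into a word can lower its cost. With deeper nesting the counts are multiplied, and without finite width some counts can never be cleared. Much of our work goes into finding a part of the word where barriers exist. We also use the classical criteria for the growth of path counts~\cite{WS} and a Ramsey theorem of Jecker~\cite{Jecker}. Our treatment of look-ahead is inspired by the backward deterministic automata of~\cite{CM}.

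The body of the paper gives the statements and the key ideas. Complete proofs are in the appendix.

\section{Definitions}

\subsection{Words and automata}

\Par{Words}
Positions are numbered from $1$. We write $w[i]$ for a letter and $w[i,j]$ for a factor of $w$. Values lie in $\N\cup\{\infty\}$, with $0\cdot\infty=0$ and $\min\emptyset=\infty$. We put $\LimAvg(v_1v_2\ldots)=\liminf_n\frac1n\sum_{i\le n}v_i$.

\Par{MSO}
We use MSO over infinite words with order and letter predicates. Formulas translate effectively to and from B\"uchi automata and deterministic Muller automata, which read the free variables as marks on the word~\cite{Thomas}.

\subsection{Nested weighted automata}

\Par{Slave automata}
A \emph{slave} is a non-deterministic finite automaton that is either forward or backward. Each transition carries a weight in $\N$, written in binary, and a finite set of slaves that it \emph{calls}. A slave has \emph{depth} $1$ if it calls no slave, and depth $k+1$ if the greatest depth of a slave it calls is $k$.

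Invoked at position $i$, a forward slave reads a non-empty word $w[i]w[i+1]\ldots w[j]$, and a backward slave reads $w[i]w[i-1]\ldots w[j]$. A transition taken at position $p$ costs its weight plus the values at $p$ of the slaves it calls. The \emph{value} of the slave at $i$ is the least total cost of an accepting run.

\Par{Semantics}
An \emph{NWA of depth $k$} has a B\"uchi automaton, the \emph{master}, each of whose transitions is silent or invokes a slave of depth at most $k$. Consider an accepting run of the master with infinitely many non-silent transitions. Its value is $\LimAvg$ of the values of the invoked slaves. The value of a word is the infimum over all such runs.

NWA of depth $1$ are the bidirectional $(\LimAvg;\Sump)$-automata of~\cite{CHO17}, with two conventions. Only the master decides to be silent; a slave that accepts the empty word is replaced by a choice of the master. Backward slaves can recognize the first position, as the average-energy example of~\cite{CHO17} presupposes.

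\subsection{The logic}

\Par{Terms}
A term $t(x)$ assigns a value to each position $x$ of a word:
\[
t(x)\ ::=\ c\ \ \Big|\ \ \#\{\bar Y:\theta(x,\bar Y)\}\ \ \Big|\ \ t_1(x)\cdot t_2(x)\ \ \Big|\ \ \min_{\bar Y:\,\theta(x,\bar Y)}\ \sum_{i=1}^{m}\ \sum_{y\in Y_i}t_i(y).
\]
Here $c\in\N$, $\theta$ is an MSO formula, and $\bar Y=(Y_1,\dots,Y_m)$ ranges over tuples of \emph{finite} sets of positions. The last construct includes $t_1+t_2$, $\min(t_1,t_2)$, case distinctions on MSO conditions, and finite sums $\sum_{y:\varphi(x,y)}t(y)$.

\Par{Specifications}
A \emph{specification} $\Phi$ consists of an MSO formula $\eta(X_1,\dots,X_m)$ and terms $t_1,\dots,t_m$. A \emph{selection} on $w$ is a tuple of disjoint sets that satisfies $\eta$ and has an infinite union $\{x_1<x_2<\dots\}$. Its value is $\LimAvg(v_1v_2\ldots)$, where $v_j=t_i(x_j)$ if $x_j\in X_i$. The value $\Phi(w)$ is the infimum over all selections.

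\Par{Basic fragment}
Consider a term $\min_{\bar Y:\theta(x,\bar Y)}\sum_i c_i|Y_i|$ with constants $c_i$. It is a \emph{future term} if $\theta$ forces all $Y_i\subseteq[x,\infty)$, and a \emph{past term} if it forces all $Y_i\subseteq[1,x]$. In both cases $\theta$ may speak about the whole word. A specification is \emph{basic} if each of its terms is a future or a past term.

\section{Examples}\label{s:examples}

\begin{example}[Moments of the response time]
Over the letters $r$ (request), $g$ (grant) and $\diamond$ (idle), let $I(x)$ be the set of positions from $x$ up to, but not including, the next $g$. The response time $rt(x)=|I(x)|$ is a future term. Selecting the requests and averaging $rt$ gives the average response time. Averaging $rt\cdot rt$ gives the second moment. Averaging $\#\{Y:Y\subseteq I(x)\}=2^{rt(x)}$ gives an exponential penalty.

No finite-width NWA of depth $1$ expresses the second moment. On $(r\diamond^n g)^\omega$ almost all slaves of an accepting run avoid the first position, and deleting cycles shortens each of their runs to $O(n)$ steps. So the value is $O(n)$ or $\infty$, whereas the second moment is $(n+1)^2$.
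\end{example}

\begin{example}[Regret per transaction]
In~\cite{CHO17} the regret of a read or write instruction is its distance to the nearest commit. Charge each commit with the total regret of the instructions in its transaction, and average over the commits. This is an NWA of depth $2$. Each commit invokes a slave that walks back through the transaction. At each instruction this slave calls either a forward or a backward slave that measures the distance to a commit.
\end{example}

\section{Decision questions}\label{s:decision}

\Par{Optimum and emptiness}
The \emph{optimum} $\opt(\Phi)$ of a specification or NWA $\Phi$ is the infimum of its values over all words. The \emph{emptiness problem} asks whether some word has value at most a given rational. A finite-state system can be included in $\eta$ or in the master, so this covers optimization over the behaviors of a system.

\begin{theorem}\label{t:main}
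For every specification $\Phi$, the optimum is a rational number or $\infty$, is attained by some word, and is computable from $\Phi$. In particular, emptiness is decidable.
\end{theorem}

\begin{theorem}\label{t:complexity}
For every fixed $k\ge1$, emptiness for NWA of depth $k$ is \PSPACE-complete, and the optimum is computable in polynomial space. If $k$ is part of the input, emptiness is in \EXPSPACE.
\end{theorem}

Hardness already holds for forward NWA of depth $1$~\cite{CHO15}. All other claims follow from Lemma~\ref{l:reduction} and Theorem~\ref{t:core} below.

\section{Expressive power}\label{s:express}

\begin{theorem}\label{t:buchi}
Basic specifications and NWA of depth $1$ define the same functions on infinite words, effectively. Specifications with only future (only past) terms correspond to NWA with only forward (only backward) slaves. Every NWA of any depth is equivalent to a specification.
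\end{theorem}

\Intro{Key ideas.}
Runs of slaves are easily described by tuples of finite sets. The difficulty in the other direction is that a future term may depend on the whole infinite suffix, while a slave must stop. We show that at all late positions a slave can verify such a dependence in finite time, given finitely much advice from the master. The early positions do not affect a limit average.

\section{Counting systems}\label{s:counting}

In this section we reduce both decision problems to the counting of paths, and then solve the counting problem.

\subsection{The reduction}

\Par{Counting systems}
A \emph{counting system} $\C$ has the following parts.
\begin{itemize}
\item A B\"uchi automaton $\B$ with language $L$. Some letters are \emph{silent}, and every word of $L$ has infinitely many non-silent letters.
\item A set $Q=Q_b\uplus Q_a$ of $n$ states (``before'' and ``after''), a state $\top\in Q_a$, and a row vector $\iota\in\{0,1\}^Q$ supported in $Q_b$.
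\item A morphism $M$ from words to $\N^{Q\times Q}$. We read $M(u)(p,q)$ as a number of paths from $p$ to $q$ over $u$.
\end{itemize}
No edge leads from $Q_a$ to $Q_b$, and only non-silent letters have edges from $Q_b$ to $Q_a$. On each letter the only edge leaving $\top$ is a single loop. We require \emph{termination}: over a word of $L$, no infinite path from $\supp\,\iota$ stays in $Q_a\setminus\{\top\}$ from some point on.

For $w\in L$, let $S_t$ be the number of infinite paths from $\supp\,\iota$ that are in $Q_a$ after $t$ letters and eventually reach $\top$. It is finite by K\"onig's lemma. Let $N(u)$ be the number of non-silent letters of $u$, and $N_t=N(w[1,t])$. The value of $w$ is $\liminf_t S_t/N_t$, and $\opt(\C)$ is the infimum over $L$. The system has \emph{growth} $(W,d)$ if all entries of $M(u)$ are at most $(W|u|)^d$ for every non-empty $u$.

\begin{lemma}\label{l:reduction}
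For every specification or NWA one can construct a counting system with the same optimum. If the system attains its optimum, so does the specification or NWA.

For an NWA of size $m$ and depth $k$, the system has $n\le m^{O(k)}$ states and growth $(2^{O(m)},O(k))$. Its letters and the states of $\B$ have polynomial length in $n+m$, and $\B$ and $M$ can be evaluated in space polynomial in $n+m$.
\end{lemma}

\begin{theorem}\label{t:core}
The optimum of a counting system is rational or $\infty$, is attained, and is computable. For growth $(W,d)$ it is computable in space polynomial in $n$, $d$, $\log W$, $\log|\B|$ and the space needed to handle letters, $\B$ and $M$.
\end{theorem}

\Intro{Key ideas.}
At every time the paths are counted by a product $\alpha\cdot\beta$, where $\alpha$ counts their beginnings and $\beta$ their continuations. If no state has both entries large, the product can be paid in local installments, and we obtain a finite weighted graph.

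We reach this situation in three steps. A pigeonhole argument over scales finds a nearly optimal cycle whose repetition costs only linearly. Linear growth forces a rigid block form on the matrix of that cycle. In this block form, a shortened copy of the cycle is a barrier: inserted where both entries are large, it strictly lowers the cost.

\subsection{Shortening}

From now on we take the letters to be the transitions of $\B$, so that words are paths of $\B$. Let $\rel u$ be the support of $M(u)$, viewed as a relation on $Q$. Write $u'\preceq u$ if $u'$ and $u$ have the same endpoints in $\B$, $u'$ enters an accepting state whenever $u$ does, $\rel{u'}=\rel u$, and $M(u')\le M(u)$ entrywise.

\begin{lemma}\label{l:short}
One can compute $\ell$ such that every word $u$ has some $u'\preceq u$ with $|u'|\le\ell$. For growth $(W,d)$, one can take $\log\ell$ polynomial in $n$, $d$, $\log W$ and $\log|\B|$.
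\end{lemma}

Words of length at most $\ell$ are called \emph{short}. Let $K\ge1$ bound the entries of their matrices.

\subsection{Patterns and frames}

In the rest of this section $x,y,z$ denote finite words.

\Par{Patterns}
A triple $(x,y,z)$, with $A=\supp\,\iota M(x)$, is a \emph{pattern} if:
\begin{itemize}
\item $x$ leads from an initial state of $\B$ to a state at which $y$ and $z$ are cycles, and $z$ enters an accepting state;
\item the image of $A$ under each of $\rel y$ and $\rel z$ is $A$;
\item every path over all of $z$ that starts in $A\cap Q_a$ ends in $\top$.
\end{itemize}
Put $\gamma(q)=M(z)(q,\top)$ for $q\in Q_a$, and $\gamma(q)=0$ otherwise. A \emph{history} is a word $h\in x\{y,z\}^*$. If $h$ is followed by $z$, then $S_{|h|}=\iota M(h)\gamma$. The pattern has \emph{slope at most $r$} if $N(y)>0$ and, for every history $h$,
\[
\iota M(hy^m)\gamma\le r\,m\,N(y)+O(1)\qquad(m\to\infty).
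\]
The constant may depend on $h$.

\begin{lemma}\label{l:pattern}
If some word of $L$ has finite value $\lambda$, then for every $\varepsilon>0$ there is a pattern of slope at most $\lambda+\varepsilon$.
\end{lemma}

\Par{Frames}
Given a pattern, let $e=\rel y$, $f=\rel z$ and $T=\{p\in A:(M(y)\gamma)(p)>0\}$. A state is \emph{fixed} by a word if its only incoming path from $A$ over that word is a single loop. A \emph{frame} is a pattern with a partition $T=U\uplus R\uplus V$ such that:
\begin{itemize}
\item[(F1)] $ee=e$ and $ef=fe=ff=f$;
\item[(F2)] on $T$, in the order $U,R,V$, the matrix $M(y)$ has the form
$\left(\begin{smallmatrix}I&*&*\\0&0&*\\0&0&I\end{smallmatrix}\right)$;
\item[(F3)] every state in $F=\{q\in A: q\text{ has an $f$-edge to }U\}$ is fixed by $y$ and by $z$.
\end{itemize}
The frame is \emph{short} if $x,y,z$ are short.

A word $u$ is \emph{compatible} if it is a cycle of $\B$ at the same state as $y$, $\rel u=e$, and $M(u)(p,p)=1$ for all $p\in U\cup V\cup F$. Then $M(u)$ has the form (F2) and $u$ fixes $F$. The word $y$ is compatible, and compatible words are closed under products and under passing to $u'\preceq u$.

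Let $a$ be the row vector $\iota M(xz)$ restricted to $U$, and $b$ the column vector $\gamma$ restricted to $V$, both zero elsewhere. Define
\[
\cost(u)=a\,M(yuy)\,b,\qquad
\text{rate}=\lim_{j\to\infty}\ \inf\Big\{\frac{\cost(u)}{N(u)}: u\text{ compatible},\ N(u)\ge j\Big\}.
\]

\begin{lemma}\label{l:frame}
(1) If there is a pattern of slope at most $r$, there is a short frame of rate at most $r$.
(2) For every frame of finite rate, some word of $L$ has value at most that rate.
\end{lemma}

\subsection{Barriers}

Fix a short frame, and put $H=(nK)^4$ and $B=(n+3)H$. A \emph{cut} $u=u_1u_2$ of a compatible word has the vectors $\alpha=aM(yu_1)$ and $\beta=M(u_2y)b$, and $\alpha\cdot\beta=\cost(u)$. Call $u$ \emph{narrow} if at no cut does a state $q$ have both $\alpha(q)>B$ and $\beta(q)>B$.

\begin{lemma}\label{l:barrier}
For every compatible $u$ there is a narrow compatible $u^*$ with $\cost(u^*)\le\cost(u)$ and $N(u^*)\ge N(u)$.
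\end{lemma}

The narrow words are the paths of a finite graph, and their costs are sums of edge costs up to a bounded error. The rate of a frame is therefore the least ratio of a cycle in that graph. Since there are finitely many short frames, Theorem~\ref{t:core} follows.

\section{Extensions}\label{s:extensions}

\Par{Two-way and recursive slaves}
Theorem~\ref{t:main} also holds for NWA whose slaves may change direction and call each other recursively. The value of a slave is then the least total weight of a finite tree of runs.

To see this, annotate each pair of a state and a position with the first step of a cheapest tree, breaking ties by the size of the tree. An MSO formula can check that the annotation defines, from each invocation, a finite acyclic graph. The resulting value is the number of pairs consisting of a path in this graph and a unit of weight at its end. Such a path is determined by its finite set of edges, so this number is a counting term over the annotated word. It is never below the true value, and it equals the true value for the annotation described.

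\Par{Finite words}
Let $g$ be computed by an $\N$-weighted automaton on finite words. Then $\inf_u g(u)/(|u|+1)$ is rational and computable. Indeed, on $u_1\$u_2\$\cdots$ select every position. Charge $g(u_i)$, which is a counting term, to the first position of the block $u_i\$$, and $0$ to the other positions. The optimum is the stated infimum.

\Par{Maximization and subtraction}
The logic cannot be extended in either of the two obvious ways. The reduction for maximization adapts the usual encoding of counter machines in tropical automata~\cite{ABK}.

\begin{theorem}\label{t:undec}
It is undecidable whether $\opt(\Phi)<1$ if terms may use $\max_{y:\varphi(x,y)}t(y)$, or if a specification may average a difference of two terms.
\end{theorem}

\section{Discussion and Conclusion}

\Intro{Discussion.}
Table~\ref{tab} collects the results. The only earlier decidability results in this table are for depth $1$. The complexity for the logic is necessarily non-elementary, since it contains MSO satisfiability.

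\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Formalism & This paper & Earlier \\
\hline
Basic specifications & \textbf{equivalent to depth $1$} & asked in~\cite{CHO17}\\
NWA of fixed depth & \textbf{\PSPACE-complete} & \EXPSPACE\ for depth $1$,\\
 & & finite width~\cite{CHO17}\\
NWA, depth in the input & \textbf{in \EXPSPACE} & --\\
Full logic, recursive NWA & \textbf{optimum computable} & --\\
With max or subtraction & \textbf{$\opt<1$ undecidable} & --\\
\hline
\end{tabular}
\caption{Results for limit averages with non-negative weights. Complexities refer to emptiness.}
\label{tab}
\end{table}

\Intro{Concluding remarks.}
Bidirectional NWA form the first level of a logic in which long-run averages can be optimized exactly at every level. Three questions remain open. We do not know the exact complexity when the depth is part of the input. Our minimization takes one position as a parameter, and we do not know whether more can be allowed. Finally, the proofs use the lower limit in $\LimAvg$ and do not cover the upper limit.

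\appendix
\section*{Appendix}

We write $v\wedge c$ for the entrywise minimum of a vector or matrix $v$ with a number $c$. Over $\N$, the truncation of a product is determined by the truncations of its factors. A \emph{loop} of a relation is a state related to itself. If a relation is idempotent, every edge $p\to q$ factors as $p\to o\to q$ through a loop $o$, because it expands to arbitrarily long paths.

\section{Proofs from Section~\ref{s:express}}

\begin{proof}[Proof of Theorem~\ref{t:buchi}]
\emph{From automata to specifications.}
Describe a run of a slave by the sets $Y_\tau$ of positions at which it takes each transition $\tau$. An MSO formula says that these sets form an accepting run from $x$. The term for $\tau$ is its weight plus the terms of the slaves it calls. At depth $1$ this gives a future or a past term. The formula $\eta(\bar X)$ says that some accepting run of the master invokes the $i$-th slave exactly at the positions in $X_i$.

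\emph{From basic specifications to automata.}
Consider a term with formula $\theta$, and let $D$ be a deterministic Muller automaton for $\theta$. Let $G_t$ be the set of states from which $D$ accepts the unmarked suffix after position $t$. Then $G_{t-1}$ is the preimage of $G_t$ under $w[t]$.

The master guesses a selection and, for each term, the sets $G_t$ and the run of $D$ on the unmarked word. It verifies these guesses, and also that every selected term value is finite. All these conditions are MSO-definable. The master may skip finitely many selected positions, which does not change the limit average. At each other selected position $x$ it invokes a slave, chosen according to the term, the state of $D$ before $x$, and the sets $G_{x-1}$ and $G_x$.

For a past term, the slave guesses the marks $\bar Y$ and pays their constants. It simulates $D$ in reverse, from a state of $G_x$ to the initial state at the first position. Its value is the value of the term.

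For a future term, call a sequence $(H_t)$ of sets of states \emph{consistent} if each $H_{t-1}$ is the preimage of $H_t$ under $w[t]$. Two consistent sequences that agree at some time agree at all earlier times. So there are at most $2^{|D|}$ infinite ones, and from some time $t_0$ on they are pairwise different.

The slave guesses marks, pays for them, and simulates $D$. It also keeps the current values of all finite consistent sequences that start with $H_{x-1}=G_{x-1}$. At some position $t\ge x$, in a state $q$ of $D$, it stops marking. From then on it follows only those sequences with $q\notin H_t$, and it accepts when none of them can be continued.

The true sequence $(G_t)$ can always be continued. So acceptance implies $q\in G_t$, and the value of the slave is at least that of the term. Conversely, let $q\in G_t$ and $x>t_0$. If the slave never accepted, K\"onig's lemma would give a second infinite consistent sequence through $G_{x-1}$, which is impossible. Thus the slave has the right value at every $x>t_0$, and the master can skip the earlier positions.
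\end{proof}

\section{Proofs from Section~\ref{s:counting}}

\subsection{The proof of Lemma~\ref{l:reduction}}

We first build systems that need not terminate, and enforce termination at the end.

\Par{From terms to counts}
For each term $t$ we construct an MSO formula $\psi_t(x,\bar P,\bar Z)$ with the following property on every word. The number of tuples $\bar Z$ of finite sets satisfying $\psi_t$ is at least $t(x)$ for all $x$ and $\bar P$, and for some $\bar P$ it equals $t(x)$ for all $x$ at once.

Constants and counting terms need no parameters. For a product we concatenate the tuples of the two factors.

Consider a minimization term, and let $D$ be a deterministic Muller automaton for its formula $\theta$. The \emph{mark} at $y$ is the set of $i$ with $y\in Y_i$, and its cost is the sum of the corresponding $t_i(y)$. For each position $y$ and state $q$ of $D$ we record the following, whenever a marking of finite cost exists:
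\begin{itemize}
\item the last step of a cheapest marking of $w[1,y]$, not containing $x$, that leads $D$ to $q$;
\item the first mark of a cheapest finite marking of the suffix from $y$, not containing $x$, that is accepted from $q$, chosen so that its last non-empty mark comes earliest;
\item the state before $y$ and the mark at $y$ in a cheapest tuple for $x=y$.
\end{itemize}
This is a bounded amount of information per position, so it can be held in set parameters. For arbitrary values of these parameters, following the records from $x$ in both directions defines at most one tuple $\bar Y(x)$, and does so in MSO.

If $\bar Y(x)$ is defined, finite and satisfies $\theta$, let $\psi_t$ count the triples $(i,y,\bar Z)$ with $y\in Y_i(x)$ and $\psi_{t_i}(y,\bar P_i,\bar Z)$. Otherwise let $\psi_t$ hold for infinitely many tuples. The count is always at least $t(x)$.

Now take the true records and optimal $\bar P_i$, and let $t(x)<\infty$. The tuple $\bar Y(x)$ is finite, since the position of the last non-empty mark never increases along the forward records. It is cheapest, since parts of cheapest markings are cheapest. So the count is $t(x)$.

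\Par{Specifications}
Extend the letters by the selection $\bar X$ and all parameters. A letter is non-silent if it is selected. Let $D$ be a deterministic Muller automaton for the formula in $x,\bar Z$ that applies $\psi_{t_i}$ when $x\in X_i$. Extend each letter also by the set $G$ of states from which $D$ accepts the rest of the word with no $x$ and no $\bar Z$-marks. The automaton $\B$ checks the selection and the sets $G$.

Let $Q_b$ and $Q_a\setminus\{\top\}$ be two copies of $D$, with one edge for each choice of marks. Placing $x$ moves from the first copy to the second. An edge gets a duplicate leading to $\top$ if it ends in the second copy in a state of $G$, and its letter carries $x$ or a non-empty mark. Paths to $\top$ that place $x$ at position $i$ then correspond bijectively to the tuples counted at $i$.

\Par{NWA}
Extend each letter by a transition of the master and by partial choices for the slaves. A slave is assigned an initial state. A slave state is assigned a transition and a bit that says whether to stop after it. Choosing cheapest runs, and shortest ones among these, makes all slaves of finite value optimal at once.

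The automaton $\B$ checks the run of the master and checks that all needed choices are present and legal. Using the breakpoint construction~\cite{MH}, it also checks that no forward run goes on forever. Its states have polynomial length.

Under these choices the value at $i$ is a sum over \emph{call chains}. A chain consists of at most $k$ pieces. The first is a prefix of the run invoked at $i$. Each further piece is a prefix of a run called by the last transition of the preceding piece. The chain contributes the weight of its last transition.

Each piece occupies an interval, so a chain can be guessed in one pass from left to right. A state records the number of pieces and whether $i$ has been passed. For each piece it records whether the piece lies to the left of the current boundary, lies to its right, or crosses it in a given slave state. The edge containing the last transition has that transition's weight as its multiplicity. When all pieces lie to the left, the path enters $\top$.

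This gives $m^{O(k)}$ states. A path over $u$ is determined by its end states, by the positions and transitions at which pieces begin or end inside $u$, and by a unit of weight. This gives the stated growth.

\Par{Termination}
Extend the letter at each position $t$ by a set $Z_t\subseteq Q_a$ containing $\top$, and delete its edges into $Q_a\setminus Z_t$. Let $\B$ check that $Z_t$ contains every state of $Q_a$ with an original edge into $Z_{t+1}$. Then no path to $\top$ is lost. Let $\B$ also check termination, by the breakpoint construction.

Suppose all counts on a word are finite. Let $Z_t$ be the set of states from which $\top$ can be reached. Both checks succeed, because a non-terminating path through these sets would have infinitely many branches to $\top$. Words with an infinite count have value $\infty$, so the optimum is unchanged. The size of $\B$ grows by a factor $2^{O(n)}$. \qed

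\subsection{The proof of Lemma~\ref{l:short}}

By Dickson's lemma, some finite set of words has a member below every word. Whether a given finite set has this property depends only on endpoints, acceptance, and matrices truncated above its largest entry. This is decidable, so we can try $\ell=1,2,\dots$.

For the quantitative bound we use Jecker's theorem~\cite{Jecker}. It states that every sequence of $(m2^{4n^2})^{(n^2+n+2)/2}$ Boolean $n\times n$ matrices contains $m$ consecutive non-empty blocks whose products are the same idempotent. We take $m=4n$.

Let $u$ be a word with no shorter word below it. At an inner cut $t$ put $P_t=M(u[1,t])$ and $P'_t=M(u[t+1,|u|])$. The \emph{profile} of the cut records the state of $\B$ and whether an accepting state has been entered. For each entry of $P_t$ and $P'_t$, it also records whether the entry is zero or in which interval $[2^j,2^{j+1})$ it lies. There are at most $2|\B|(d\log_2(W|u|)+2)^{2n^2}$ profiles.

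Suppose one profile occurs more often than Jecker's bound. Then there are cuts $t_0<\dots<t_m$ with this profile such that all factors between consecutive ones have the same idempotent support $e$. Delete the factor between $t_0$ and $t_m$. Endpoints, acceptance and support are preserved, and the new $(p,q)$-entry is
\[
\sum_r P_{t_0}(p,r)\,P'_{t_m}(r,q).
\]

For a loop $r$ of $e$, the summand is at most the number of paths over $u$ from $p$ to $q$ that are in $r$ at all the cuts $t_j$.

For a non-loop $r$, the summand is at most $4P_{t_j}(p,r)P'_{t_j}(r,q)$ for every $j$. A path is in a given non-loop state at no more than one of these cuts, hence in non-loop states at no more than $n$ of them. Averaging over $j$, the non-loop summands total at most $4n/(m+1)<1$ times the number of paths that visit a non-loop state at some $t_j$.

These families of paths are disjoint, so the new entry is at most $M(u)(p,q)$. This contradicts the choice of $u$. Therefore
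\[
|u|\le 2^{\mathrm{poly}(n)}\,|\B|\,(d\log_2(W|u|)+2)^{2n^2},
\]
which bounds $\log|u|$ as claimed. \qed

\subsection{The proof of Lemma~\ref{l:pattern}}

Let $w$ have value $\lambda$, and put $\alpha_t=\iota M(w[1,t])$. Fix a large integer $J$. Put $B_0=1$ and $B_{j+1}=J|\B|(B_j+1)^{2n}$. From some time $t_0$ on, every pair (state of $\B$, $\alpha_t\wedge B_J$) that occurs does so infinitely often.

Choose $\nu$ with $S_\nu\le(\lambda+\varepsilon/2)N_\nu$ and with $N_\nu$ large compared with $t_0$ and $B_J$. For $q\in Q_a\cap\supp\,\alpha_\nu$, let $\beta_\nu(q)$ be the number of paths from $q$ at time $\nu$ to $\top$. Let $\beta_\nu(q)=0$ otherwise. Put $\beta_t=M(w[t+1,\nu])\beta_\nu$, so that $\alpha_t\cdot\beta_t=S_\nu$ for $t\le\nu$.

\Par{Choosing a scale}
Call $t$ \emph{clean} for $j$ if no entry of $\alpha_t$ or $\beta_t$ lies in $[B_j,B_{j+1})$. Each $t$ fails to be clean for at most $2n$ indices $j<J$. So for some $j$, all but $2nN_\nu/J$ of the non-silent positions up to $\nu$ are clean. Fix this $j$ and put $E=B_{j+1}$.

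The \emph{profile} at $t$ consists of the state of $\B$, the vector $\alpha_t\wedge E$, and the vector $\bar\beta_t=\beta_t\wedge E$. Clean times have at most $E/J$ different profiles.

\Par{Charging the steps}
Put
\[
\delta_t=M(w[t+1])\bar\beta_{t+1}-\bar\beta_t\ge0,\qquad
c_t=\alpha_t\cdot\delta_t=\alpha_{t+1}\cdot\bar\beta_{t+1}-\alpha_t\cdot\bar\beta_t .
\]
Then $\sum_{t<\nu}c_t\le S_\nu$. So at most $S_\nu/E$ steps have $c_t\ge E$. Removing them splits $[t_0,\nu]$ into at most $S_\nu/E+1$ intervals.

In each interval take the first clean non-silent position $i$, and the last clean non-silent position $i'$ of the interval with the same profile. Record the factor $w[i+1,i']$ and continue after $i'$. Each round uses a new profile, so at most $E/J$ clean non-silent positions per interval lie outside the recorded factors. These disjoint factors therefore contain at least
\[
N_\nu-t_0-2nN_\nu/J-S_\nu/J-B_J
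\]
non-silent letters, and their total charge is at most $S_\nu$. For $J$, and then $N_\nu$, large enough, one of them, $y=w[i+1,i']$, has $N(y)>0$ and total charge $c\le(\lambda+\varepsilon)N(y)$.

\Par{The pattern}
Put $x=w[1,i]$ and $z=w[i'+1,i'']$. Here $i''>\nu$ has the same state of $\B$ and the same vector $\alpha\wedge E$ as $i$. We take $i''$ so late that $z$ enters an accepting state, and that all paths from $Q_a\cap\supp\,\alpha_{i'}$ have died or reached $\top$. This is possible by termination and K\"onig's lemma. Then $(x,y,z)$ is a pattern, $\gamma\le\beta_{i'}$ on $A$, and $\iota M(h)\wedge E=\alpha_i\wedge E$ for every history $h$.

Fix $h$ and let $\alpha'=\iota M(hy^m)$. We bound the two terms of
\[
\alpha'\cdot\beta_{i'}=\alpha'\cdot\bar\beta_{i'}+\alpha'\cdot(\beta_{i'}-\bar\beta_{i'}).
\]

Within $y$ we have $c_t<E$, so $\delta_t(p)>0$ implies $\alpha_t(p)<E$. The charges thus depend only on the truncated vectors, and each copy of $y$ is charged exactly $c$. The first term is $\iota M(h)\bar\beta_i+mc$.

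The second term involves only \emph{heavy} states, meaning those with $\alpha_t(p)>0$ and $\beta_t(p)\ge E$. Every reachable predecessor of a heavy state is heavy. Within $y$, a heavy state has at most one edge to heavy states, counted with multiplicity, since two would give $c_t\ge E$. So the total count on heavy states never increases along $y^m$, and the second term is bounded independently of $m$. The slope is at most $\lambda+\varepsilon$. \qed

\subsection{The proof of Lemma~\ref{l:frame}}

We first note a consequence of (F1). Since $ef=f$, we have $A\cap\supp\,\gamma\subseteq T$. Hence a path from $A$ to $\supp\,\gamma$ over a product of words with support $e$ is in $T$ at all boundaries between these words. We may thus multiply their matrices on $T$.

\Par{Part (1)}
Replace $y$ by a power with idempotent support. Then replace $z$ by a power of $yzy$ with idempotent support. This gives a pattern satisfying (F1). Its histories are old histories, and on $A$ its vector $\gamma$ is at most $M(y)$ times the old one. So its slope is still at most $r$.

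Every state of $T$ has an $e$-edge from a loop in $T$ and an $e$-edge to a loop in $T$. The number of paths over $y^m$ inside $T$ is $O(m)$, by the bound on the slope. This has two consequences.
\begin{itemize}
\item[(i)] Each loop in $T$ has multiplicity $1$ and lies on no cycle with another state. Otherwise the number of paths would grow exponentially.
\item[(ii)] There are no three distinct loops $o\to o'\to o''$ in $T$. Otherwise it would grow at least quadratically.
\end{itemize}
Let $U$ be the set of loops with an edge to another state of $T$. Let $V$ be the set of remaining loops, and $R$ the set of non-loops in $T$.

By (i), each state of $U$ has an edge to another loop. By (i) and (ii), it has no incoming edge from another state of $T$. An edge inside $R$ would factor through a loop with both an incoming edge from another state and an outgoing edge to another state, which we have just excluded. This proves (F2).

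Let $p\in U$. There are at least $m-1$ paths over $y^m$ from $p$ to $\supp\,\gamma$. So the bound on the slope gives $(\iota M(h))(p)\le rN(y)$ for all histories $h$.

Let $q\in A$ have an $f$-edge to $p$, and factor it as $q\to o\to p$ through a loop $o$ of $f$. The count at $o$ is also bounded over all histories. If $o$ had any further incoming path from $A$ over $z$, each $z$ would increase this count. So $z$ fixes $o$, and $q=o$.

The state $o$ has an $e$-predecessor in $A$. By $ef=f$, any such predecessor has an $f$-edge to $o$, and so equals $o$. Boundedness gives $M(y)(o,o)=1$. This proves (F3).

The resulting frame has rate at most $r$, since $\cost(y^m)\le\iota M(xzy^{m+2})\gamma$. Finally, replace $x,y,z$ by short words below them. The frame conditions and the set of compatible words are preserved, and no cost increases.

\Par{Part (2)}
Consider the word $xz\,(yu_1y)\,z\,(yu_2y)\,z\cdots$ with compatible $u_j$. It belongs to $L$. Let $h$ be its prefix before the block $yu_jy$. The vector $\iota M(h)$ has support $A$. All blocks fix $F$, and $h$ ends with $z$, so this vector agrees with $a$ on $U$.

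In a product of matrices of the form (F2), the $(U,R)$-block is that of the last factor and the $(R,V)$-block is that of the first. So only the $(U,V)$-block of $M(yu_jy)$ depends on $u_j$. The count $S_t$ at the end of this block is therefore $\cost(u_j)+C_h$, where $C_h$ does not depend on $u_j$.

Choose the $u_j$ in turn so that $\cost(u_j)/N(u_j)$ tends to the rate and $C_h/N(u_j)$ tends to $0$. The value of the word is then at most the rate. \qed

\subsection{The proof of Lemma~\ref{l:barrier}}

Suppose some state has both entries above $B$ at the cut $u=u_1u_2$. Take a short word $\sigma\preceq u_2yu_1$, and put $u'=u_1\sigma u_2$. Since $u'\preceq uyu$, the word $u'$ is compatible. Clearly $N(u')\ge N(u)$. We show that $\cost(u')<\cost(u)$. Costs are natural numbers, so repeating this step proves the lemma.

For $p\in U\cup V$, let $\hat p$ be the state at the cut on the unique path from $p$ to $p$ over $u$. By (F2) these states are distinct. They form sets $\hat U$ and $\hat V$. Again by (F2), $\alpha(\hat p)=a(p)$ for $p\in U$, and $\beta(\hat p)=b(p)$ for $p\in V$. Let $\hat R$ consist of the other states with $\alpha>0$ and $\beta>0$. The entries of $a$ and $b$ are at most $H$, so the state with two large entries lies in $\hat R$.

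Consider a path over $u_2yu_1$ from $\supp\,\alpha$ to $\supp\,\beta$. It extends to a path over $yuyuy$ from $U$ to $V$. By (F2), it enters the middle $y$ in $U$ or leaves it in $V$. In the first case it has followed a loop until then, and so starts in $\hat U$. In the second case it follows a loop from then on, and so ends in $\hat V$. Moreover, a path that ends in $\hat U$ or starts in $\hat V$ is itself the unique loop.

Since $\sigma$ has the same support and no greater entries, the paths over $\sigma$ that contribute to $\cost(u')=\alpha M(\sigma)\beta$ have the form (F2) with respect to $\hat U,\hat R,\hat V$.

For $r\in\hat R$ put $\alpha_0(r)=(\alpha M(\sigma))(r)$ and $\beta_0(r)=(M(\sigma)\beta)(r)$. A path from $\supp\,\alpha$ to $r$ over $u_2yu_1$ follows a loop of $U$ over $u_2$, and is then a path over $yu_1$ from $U$ to $r$. Hence
\[
\alpha_0(r)\le(\alpha M(u_2yu_1))(r)=\alpha(r).
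\]
Symmetrically, $\beta_0(r)\le\beta(r)$.

The entries of $a$ are at most $n^2K^2$, and those of $b$ and $M(\sigma)$ are at most $K$. So $\alpha_0(r)$ and $\beta_0(r)$ are at most $H$. So is the contribution $c$ of the paths over $\sigma$ from $\hat U$ to $\hat V$. The loops contribute equally to both costs. Therefore
\begin{align*}
\cost(u')-\cost(u)
&=c+\sum_{r\in\hat R}\big(\alpha_0(r)\beta(r)+\alpha(r)\beta_0(r)-\alpha(r)\beta(r)\big)\\
&=c+\sum_{r\in\hat R}\Big(\alpha_0(r)\beta_0(r)-\big(\alpha(r)-\alpha_0(r)\big)\big(\beta(r)-\beta_0(r)\big)\Big)\\
&\le H+nH^2-(B-H)^2<0 .
\end{align*}
The first inequality holds because all subtracted products are non-negative and one of them is at least $(B-H)^2$. \qed

\subsection{The proof of Theorem~\ref{t:core}}

Fix a short frame. For a compatible word $u$, label the cut after $t$ letters by the state of $\B$ together with
\[
M(u[1,t])\wedge2,\qquad \bar\alpha_t=\alpha_t\wedge(B+1),\qquad \bar\beta_t=\beta_t\wedge(B+1),
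\]
where $\alpha_t,\beta_t$ are the vectors of that cut. The first three components are updated deterministically from left to right, and the last from right to left.

Let $\G$ be the graph whose nodes are all tuples of this shape in which no state has both vector entries equal to $B+1$. Its edges are the letters that respect the updates. Initial nodes have the frame's state of $\B$, the identity matrix, and $\bar\alpha=aM(y)$. Final nodes have the same state of $\B$, a matrix that certifies compatibility, and $\bar\beta=M(y)b$. These two vectors have entries at most $H$, so they are not truncated. The paths from initial to final nodes spell exactly the narrow compatible words.

Give the edge at time $t$ the cost
\[
\bar\alpha_t\cdot\big(M(u[t+1])\bar\beta_{t+1}-\bar\beta_t\big).
\]
The vector in brackets is non-negative and vanishes where $\beta_t\le B$. Elsewhere $\alpha_t\le B$, so $\bar\alpha_t$ may be replaced by $\alpha_t$. The edge costs then telescope to $\cost(u)-\alpha_0\cdot\bar\beta_0$. The subtracted term, taken at the first cut, is at most $nH(B+1)$.

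By Lemma~\ref{l:barrier}, only narrow words matter for the rate. Decompose their paths into simple cycles and a remainder of bounded length. It follows that the rate is the least ratio of cost to number of non-silent letters, over the simple cycles of $\G$ that contain a non-silent letter and lie between an initial and a final node. It is $\infty$ if there is no such cycle.

By Lemmas~\ref{l:pattern} and~\ref{l:frame}, $\opt(\C)$ is the infimum of the rates of the short frames. There are finitely many of these, so the infimum is a minimum, and it is rational or $\infty$ and computable. By Lemma~\ref{l:frame}(2), a finite optimum is attained.

For growth $(W,d)$ we can take $K=(W\ell)^d$. Then $\ell$, $K$ and $B$ have polynomially many bits. To test whether $\opt(\C)\le\lambda$, guess $x,y,z$ letter by letter, keeping their matrices, and check the frame conditions. Then guess a path through $\G$ and a cycle on it of ratio at most $\lambda$. Nodes and counters have polynomially many bits, so the test runs in polynomial space by Savitch's theorem. A finite optimum has a numerator and a denominator of polynomially many bits, and is found by testing all such fractions. \qed

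\section{Proofs from Section~\ref{s:extensions}}

\begin{proof}[Proof of Theorem~\ref{t:undec}]
Take a two-counter machine that makes at least one step. A \emph{block} lists a sequence of configurations, with counters in unary, and ends with a separator. Each step is accompanied by four marker letters, one for each counter and sign. An MSO formula checks that the word is an infinite sequence of blocks, each with correct initial configuration, control flow, zero tests and halting state.

The \emph{error} at a marker $y$ is its sign times the following number: the new counter value, minus the old value, minus the prescribed change. Call it $\epsilon(y)$. A block is a halting computation exactly when all its errors vanish.

\emph{Maximization.}
Let the block have length $m$. Then $m-1+\epsilon(y)$ is a counting term. It counts each position of the block once, except that one unary number is counted twice, another is not counted, and up to two markers are omitted. Select all positions. Charge the first position of each block with the maximum of this term over the markers of the block, and charge $0$ elsewhere.

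A correct block is charged $m-1$, and an incorrect one at least $m$. If the machine halts, repeating its computation gives a value below $1$. Otherwise every partial average is at least $1$.

\emph{Subtraction.}
Write $\epsilon(y)=p(y)-q(y)$ with counting terms $p$ and $q$. Select only the first position of each block, and charge it with
\[
\sum_y\big(p(y)^2+q(y)^2\big)-\sum_y 2p(y)q(y)=\sum_y\epsilon(y)^2,
\]
where $y$ ranges over the markers of the block. The optimum is $0$ if the machine halts, and at least $1$ otherwise.
\end{proof}

\end{document}
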